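\documentclass[twocolumn,prl,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm,braket}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\proj}[1]{|#1\rangle\langle#1|}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}
\title{Exact and gapped two-body error suppression for universal Hamiltonian quantum computing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We present an exact scheme that protects universal adiabatic quantum computation against all one-local errors using geometrically local two-body interactions. The penalty Hamiltonian has a gap independent of the system size, and the encoded Hamiltonian maps its ground subspace into itself. The computation is therefore undistorted at every penalty strength, and a penalty logarithmic in the system size suppresses the thermal excitation rate. Earlier schemes with a fixed, local, two-body penalty recover a universal computation only in the limit of a large penalty. Our overhead per logical qubit is constant, but very large.

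We also ask what can be done with Pauli logical operators. We prove that, for any two-body penalty, exact weight-two Pauli operators encode only free-fermion chains. If exactness is given up, three qubits per logical qubit suffice for a constant gap: a reweighted Marvian--Lloyd penalty has a size-independent gap and size-independent rescaling ratios on every graph of bounded degree.
\end{abstract}
\maketitle

\section{Introduction}

A quantum system can be protected without measurement or feedback by making errors cost energy. One encodes the system in an error-detecting code and adds a penalty Hamiltonian whose ground subspace is the codespace.

Jordan, Farhi, and Shor~\cite{JFS} applied this idea to adiabatic computation. Their penalty has a constant gap, and their encoded Hamiltonian preserves the codespace exactly. Together these properties allow a penalty logarithmic in the system size to suppress thermal excitations~\cite{JFS,Markov}. The scheme needs four-body interactions, and its authors asked whether universal two- or three-body Hamiltonians with a constant gap against local noise exist.

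The ground subspace of a commuting two-body penalty cannot provide this protection~\cite{TooLocal}. Subsystem codes supply non-commuting penalties that can~\cite{JR,Subsystem}, and Marvian and Lloyd~\cite{ML} used one to encode universal computation with two-body interactions alone. Their logical interactions are dressed, so they act correctly only as the penalty becomes large. Their gap may close with the system size, and their couplings are rescaled by ratios for which no lower bound was proved. They also showed that bare logical operators of CSS codes cannot take such a scheme beyond an Ising chain.

Later work has improved the resources, but remains perturbative. The trapezoid codes of Singkanipa, Xia, and Lidar~\cite{Trapezoid} raise the rate from $1/3$ toward $1/2$. The best of them has a critical Ising ring as its penalty, whose gap closes as $1/n$ for $n$ logical qubits. Cao \emph{et al.}~\cite{Cao} obtain a constant gap by encoding in an \emph{excited} eigenspace and coupling blocks at second order. Guo and Zhao~\cite{GuoZhao} improve the accuracy of that approach for Ising chains. The older supercoherent qubits~\cite{BBW} are exact for exchange interactions inside a block in which all pairs are coupled. To couple different blocks, one changes the penalty or again uses perturbation theory~\cite{BBW,WH}.

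Here we construct a local two-body scheme that has both properties of the four-body one: a constant gap above a protected ground subspace, and an exact encoding of a universal Hamiltonian. We first extend the no-go theorem of Ref.~\cite{ML} to all two-body penalties, which shows that the logical operators cannot be single Pauli operators. We then build them as sums of Pauli operators. Finally, we show that the code of Ref.~\cite{ML} can be given a constant gap at no cost in qubits, although it remains perturbative.

\textit{Introduction to penalty codes}--
Let $V$ be an isometry from the logical qubits onto the ground subspace of a penalty Hamiltonian $H_p$. Write $\Pi=VV^\dagger$, and let $\Delta$ be the gap above this subspace. The code \emph{detects one-local errors} if
\begin{equation}\label{detect}
\Pi\sigma\Pi\propto\Pi
\end{equation}
for every single-qubit Pauli operator $\sigma$. To run a Hamiltonian $H_s(t)$, we implement $\hat H_s(t)+E_pH_p$. The encoding is \emph{first-order} if $V^\dagger\hat H_sV=H_s$, and \emph{exact} if
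\begin{equation}\label{exact}
\hat H_sV=VH_s .
\end{equation}
An exact encoding commutes with $\Pi$. In a subsystem code, bare logical operators give exact encodings, whereas dressed ones generally give only first-order encodings.

Our first result makes no stabilizer or CSS assumption.

\begin{theorem}\label{nogo}
Let $H_p$ be any two-body qubit Hamiltonian whose ground subspace detects one-local errors. Consider the weight-two Pauli operators, up to sign, that commute with $\Pi$ and are not scalar on the ground subspace. Each anticommutes with at most two others.
\end{theorem}
\begin{proof}
See the Supplementary Material (SM).
\end{proof}

The anticommutation graph of these operators thus consists of paths and cycles, and any linear combination of them is solvable by free fermions~\cite{CF}. Even the set $\{X_1,Z_1,Z_1Z_2,Z_1Z_3\}$ is excluded. To go further, we use sums of two-body terms that preserve the code only when taken together.

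\textit{An exact two-body code}--
Partition the $n$ logical qubits into \emph{cells} $u$ of at most $m$ qubits. Match each qubit with exactly one qubit of another cell, and call the matched pairs \emph{links}. We encode
\begin{equation}\label{target}
H_s(t)=\sum_u H_u(t)+\sum_{\text{links }(i,j)}\ \sum_{\mu=x,y,z}J^\mu_{ij}(t)\,\sigma_i^\mu\sigma_j^\mu ,
\end{equation}
where $H_u$ is any Hermitian operator on cell $u$. Let $J$ bound each $\norm{H_u}$ and each $\sum_\mu|J^\mu_{ij}|$. This family includes the XYZ model on the honeycomb lattice with arbitrary couplings and fields. It is universal for adiabatic computation in two dimensions with bounded $m$ (see the SM).

\begin{theorem}\label{main}
Assign a register of $40^{|u|}$ physical qubits to each cell $u$. There are an isometry $V$, a penalty $H_p\geq0$, and a linear map $H_s\mapsto\hat H_s$ with the following properties. Both $H_p$ and $\hat H_s$ are two-body, and they couple only qubits in the same register or in registers of linked cells. Moreover:
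\begin{enumerate}
\item The kernel of $H_p$ is the range of $V$, and the gap is at least $\delta=1/600$.
\item The code detects all one-local errors.
\item The encoding is exact.
\item Let $\epsilon_0$ be the ground energy of $H_s$, and suppose that $\Gamma:=\delta E_p-3(m+1)J>0$. Every state orthogonal to the code has energy at least $\epsilon_0+\Gamma$ under $\hat H_s+E_pH_p$.
\end{enumerate}
Neither $V$ nor $H_p$ depends on the coefficients of $H_s$.
\end{theorem}

We first describe the code on larger particles. We look for a basis in which the state of one cell reveals nothing about the logical qubits, while the states of two linked cells determine the values of $X_iX_j$ and $Z_iZ_j$. Teleportation suggests how to find it: measure each logical qubit jointly with one half of a shared Bell pair. The difficulty is that the penalty must also check this Bell pair. We therefore use two pairs, and check one while the other is in use.

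Give each logical qubit a $40$-dimensional \emph{site}. It consists of a data qubit $0$, two key qubits $1,2$, and a flag taking values $1,\dots,5$ modulo $5$. Consider four maximal Abelian groups on the three qubits:
\begin{equation}
\begin{aligned}
\mathcal M_1&=\braket{X_2,\;X_0X_1,\;Z_0Z_1},\\
\mathcal M_2&=\braket{Z_2,\;X_0X_1,\;Z_0Z_1},\\
\mathcal M_3&=\braket{X_1X_2,\;X_0X_1,\;Z_0Z_1Z_2},\\
\mathcal M_4&=\braket{Z_1,\;X_0X_2,\;Z_0Z_2}.
\end{aligned}
\end{equation}
Denote the first generator of $\mathcal M_\ell$ by $K_\ell$. We use three facts.

(i) The identity is the only element of $\mathcal M_\ell$ that is trivial on both keys, because the key parts of the generators are independent.

(ii) The groups $\mathcal M_\ell$ and $\mathcal M_{\ell+1}$ have common elements $X_0A$ and $Z_0B$. For $\ell=1,2,3$ we can take $(A,B)=(X_1,Z_1)$, $(X_1,Z_1Z_2)$, and $(X_2,Z_1Z_2)$, respectively.

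(iii) On the keys of two sites, the four operators $K_\ell\otimes K_\ell$ generate the stabilizer of two Bell pairs $\ket\Phi\ket\Phi$, where $\ket\Phi=(\ket{00}+\ket{11})/\sqrt2$.

The sequence $\mathcal M_2,\mathcal M_3,\mathcal M_4$ is one-bit teleportation~\cite{ZLC} from one key to the other. As in Floquet codes~\cite{HH}, neighboring groups share operators although no operator is shared by all of them.

For a link $(i,j)$, assign the labels $\ell=1,2,3,4,2$ to the five flags of site $i$, and the labels $\ell=1,2,3,4,3$ to those of site $j$. The \emph{site basis} consists of the vectors $\ket r\otimes\ket b$, where $r$ is a flag and $\ket b$ is a joint eigenvector of the group labeled by $r$. Below, ``diagonal'' refers to products of these bases.

Call a pair of flags $(r,s)$ on $(i,j)$ \emph{allowed} if $s=r$ or $s=r+1$, and \emph{forbidden} otherwise. The labels of an allowed pair differ by at most one. Define a state of the flags and keys by
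\begin{equation}
\ket\Lambda=\ket\Omega\ket\Phi\ket\Phi,\quad
\ket\Omega=\tfrac1{\sqrt{10}}\sum_{r=1}^5\big(\ket{r,r}-\ket{r,r+1}\big).
\end{equation}
Let $P_i$ project the flag of site $i$ onto the uniform superposition. The link penalty is $h_{ij}=P_i+P_j+G_{ij}$, where
\begin{equation}
G_{ij}=\sum_{\text{forbidden}}\proj{r,s}+\sum_{r=1}^4\proj{r,r}\otimes\frac{1-K_r\otimes K_r}{2}.
\end{equation}
For $r\leq4$, flag $r$ has label $r$ on both sites. Hence $G_{ij}$ is diagonal and nonnegative.

\begin{lemma}\label{link}
For every link:
\begin{enumerate}
\item $h_{ij}$ acts trivially on the data. On the flags and keys its unique zero-energy state is $\ket\Lambda$, and its gap is at least $\delta$.
\item For every basis vector $\ket x$ of either site, $\bra\Lambda(\proj x)\ket\Lambda$ is $1/40$ times the identity on the data.
\item There are real diagonal operators $F^\mu_{ij}$ of norm one such that $F^\mu_{ij}\ket\psi\ket\Lambda=(\sigma_i^\mu\sigma_j^\mu\ket\psi)\ket\Lambda$ for every data state $\ket\psi$.
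\end{enumerate}
\end{lemma}
\begin{proof}
View the flag amplitudes of a zero-energy state as a $5\times5$ array. It vanishes at forbidden pairs, and $P_i,P_j$ force all its row and column sums to vanish. The ten allowed entries form a single cycle in which neighbors share a row or a column. They must therefore alternate in sign, and the flags are in $\ket\Omega$. Since $\ket\Omega$ has nonzero amplitude on each $\ket{r,r}$, all four key checks hold, and (iii) gives $\ket\Lambda$. The gap is estimated in the SM.

For the second statement, write $\proj x=\proj r\otimes\frac18\sum_{g\in\mathcal M_\ell}\pm g$. In $\ket\Lambda$, the flag and keys of one site are independent, the flag equals $r$ with probability $1/5$, and the keys are maximally mixed. By (i), only $g=I$ contributes.

For the third, use (ii) to choose $(A_{rs},B_{rs})$ common to the two groups of each allowed pair, and set
\begin{equation}
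F^x_{ij}=\sum_{\text{allowed}}\proj{r,s}\otimes(X_0A_{rs})_i\,(X_0A_{rs})_j .
\end{equation}
Define $F^z_{ij}$ in the same way from $Z_0B_{rs}$, and let $F^y_{ij}=-F^x_{ij}F^z_{ij}$. These operators are diagonal. The claim follows because $\ket\Omega$ is supported on allowed pairs, and $A_{rs}\otimes A_{rs}$ and $B_{rs}\otimes B_{rs}$ fix $\ket\Phi\ket\Phi$.
\end{proof}

\textit{Encoding}--
We now pass to qubits. The sites of a cell $u$ form a space of dimension $40^{|u|}$. Introduce one physical qubit for each vector $x$ of its product basis, and represent $\ket x$ by the state in which only that qubit is excited. This is the one-hot embedding~\cite{Leng}; related hopping-particle models appear in Ref.~\cite{LT}. Let $n_x=\sigma_x^+\sigma_x^-$, and let $N_u=\sum_xn_x$ count the excitations of register $u$. For an operator $O$ on one cell and a diagonal operator $F$ on two cells, define
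\begin{equation}
O^\sharp=\sum_{x,y}\bra xO\ket y\sigma_x^+\sigma_y^-,\qquad
F^\sharp=\sum_{x,y}F(x,y)\,n_xn_y .
\end{equation}
Both are two-body and conserve every $N_u$. They equal $O$ and $F$ when the registers involved contain one excitation each.

Both maps preserve positivity on the whole physical space. For $F$ this is immediate. For $O\geq0$, we have $O^\sharp=\sum_kb_k^\dagger b_k$ with $b_k=\sum_y\bra kO^{1/2}\ket y\sigma_y^-$. It follows that, for Hermitian $O$ on $u$ and real $F$ on $u,v$,
\begin{equation}\label{sharp}
\pm O^\sharp\leq\norm O N_u,\qquad \pm F^\sharp\leq\norm F N_uN_v .
\end{equation}

The penalty and the encoded Hamiltonian are
\begin{align}
H_p&=\sum_u(N_u-1)^2+\sum_{(i,j)}\big(P_i^\sharp+P_j^\sharp+G_{ij}^\sharp\big),\\
\hat H_s&=\sum_uH_u^\sharp+\sum_{(i,j)}\sum_\mu J_{ij}^\mu\,(F_{ij}^\mu)^\sharp ,
\end{align}
where $H_u$ acts on the data qubits of the cell. The isometry $V$ appends $\ket\Lambda$ to every link and then applies the one-hot embedding.

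\begin{proof}[Proof of Theorem~\ref{main}]
Each summand of $H_p$ is positive semidefinite, so a sector with some $N_u\neq1$ has energy at least $1$. In the remaining sector $H_p=\sum h_{ij}$, and different links act on different tensor factors. The first part of Lemma~\ref{link} gives statement 1.

A physical error $X_x$ or $Y_x$ changes $N_u$, so its compression to the code vanishes. The error $Z_x=\pm(1-2n_x)$ involves the projector onto one basis vector of a cell. This is a product of site projectors, and the sites of a cell belong to distinct links. The second part of Lemma~\ref{link} gives $\Pi n_x\Pi=40^{-|u|}\Pi$, which proves statement 2.

The cell terms act only on the data, and the link terms satisfy the third part of Lemma~\ref{link}. This proves statement 3. Statement 4 is proved in the SM.
\end{proof}

The hopping and density terms of $H_p$ do not commute, so there is no conflict with Ref.~\cite{TooLocal}. Note also that $\hat H_s$ commutes with $\Pi$, but need not commute with $H_p$ on excited states.

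\textit{Finite penalty}--
Equation~\eqref{exact} implies that, without noise, the encoded evolution is the desired one for every $E_p$ and every schedule. Once $E_p$ exceeds a size-independent multiple of $J$, statement 4 shows that the ground states of the total Hamiltonian are exactly the encoded ground states of $H_s$.

Now couple each single-qubit Pauli operator $\sigma_a$ of the $N=O(n)$ physical qubits to an independent bath at inverse temperature $\beta$. Let $Q_l$ be the instantaneous eigenprojectors of $\hat H_s+E_pH_p$, with energies $\epsilon_l$. In the adiabatic Markovian master equation, the initial rate at which a ground state $\rho$ is excited is~\cite{Markov}
\begin{equation}
R=\sum_a\sum_{l\neq0}\gamma(\epsilon_0-\epsilon_l)\,\mathrm{Tr}[\rho\,\sigma_aQ_l\sigma_a].
\end{equation}
Assume that $\gamma(-\omega)=e^{-\beta\omega}\gamma(\omega)$ and $\gamma(\omega)\leq\gamma_{\max}$ for $\omega>0$. Every level below $\epsilon_0+\Gamma$ lies in the code. For such a level with $l\neq0$, Eq.~\eqref{detect} gives $Q_l\sigma_aQ_0=0$. Therefore
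\begin{equation}\label{rate}
R\leq3N\gamma_{\max}\,e^{-\beta[\delta E_p-3(m+1)J]} .
\end{equation}
This holds at every point of the schedule, however small the gap of $H_s$ is. To keep $RT\leq\varepsilon$ for a run of length $T$, it suffices to take $E_p=O\big(mJ+\beta^{-1}\log(N\gamma_{\max}T/\varepsilon)\big)$. This is the scaling of Refs.~\cite{JFS,Markov}, now with two-body interactions.

\textit{A gapped code with small overhead}--
If a first-order encoding is acceptable, far fewer qubits are needed. Consider the universal model~\cite{BL}
\begin{equation}\label{XZ}
H_s=\sum_i(a_iX_i+b_iZ_i)+\sum_{(i,j)\in E}(c_{ij}X_iX_j+d_{ij}Z_iZ_j),
\end{equation}
on any graph $E$ of maximum degree $D$, with $n$ even. We use the code of Ref.~\cite{ML}, a subsystem version of that of Ref.~\cite{Ganti}. Each logical qubit has physical qubits $L_i,B_i,R_i$, and the bare logical operators are $\bar X_i=X_{B_i}X_{L_i}$ and $\bar Z_i=Z_{B_i}Z_{R_i}$.

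We change only the choice and weights of the gauge terms. Group the logical qubits into disjoint pairs. Let $w_{ij}=1$ for these pairs, $w_{ij}=\eta:=1/(300D)$ for the other edges of $E$, and $w_{ij}=0$ otherwise. With $g^x_{ij}=X_{L_i}X_{L_j}$ and $g^z_{ij}=Z_{R_i}Z_{R_j}$, take
\begin{equation}\label{dimer}
H_p=-\sum_i(X_{B_i}X_{R_i}+Z_{B_i}Z_{L_i})-\sum_{i<j}w_{ij}(g^x_{ij}+g^z_{ij}).
\end{equation}

\begin{theorem}\label{small}
The ground subspace of Eq.~\eqref{dimer} encodes exactly $n$ qubits, detects all one-local errors, and has gap $\Delta>0.44$. For every $(i,j)\in E$ and $\mu=x,z$,
\begin{equation}
\Pi g^\mu_{ij}\Pi=\alpha^\mu_{ij}\Pi,\qquad \alpha^\mu_{ij}\geq\frac1{1200D+1}.
\end{equation}
\end{theorem}
\begin{proof}
See the SM.
\end{proof}

As in Ref.~\cite{ML}, we implement the fields by $\bar X_i$ and $\bar Z_i$. We implement $X_iX_j$ by $X_{B_i}X_{B_j}/\alpha^x_{ij}=\bar X_i\bar X_jg^x_{ij}/\alpha^x_{ij}$, and similarly $Z_iZ_j$. Theorem~\ref{small} makes this a first-order encoding whose gap and rescaling factors are bounded independently of $n$. It is geometrically local whenever $E$ is and paired qubits are close.

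\textit{Large penalty limit}--
Both codes also protect against a general bath with bounded Hamiltonian $H_B$ and one-local coupling $H_{SB}$. Let $U$ be the evolution generated by $\hat H_s+E_pH_p+H_B+H_{SB}$, with the ground energy of $H_p$ set to zero. By Eq.~\eqref{detect}, $V^\dagger H_{SB}V$ is an operator $B_0$ on the bath alone. Let $U_0$ be the decoupled evolution generated by $H_s+H_B+B_0$. Define $Y=(1-\Pi)(\hat H_s+H_{SB})V$, and let $y$, $y'$, and $\kappa$ be upper bounds over the run on $\norm Y$, $\lVert\dot Y\rVert$, and $\lVert\hat H_s\rVert+\norm{H_{SB}}$. In the SM we show that
\begin{equation}\label{bound}
\norm{U(T)V-VU_0(T)}\leq\frac{2y+T\big(2y\kappa+y'+\norm{[H_B,H_{SB}]}\big)}{E_p\Delta}.
\end{equation}
For both codes $\Delta$ is bounded below by a constant. For the exact code we also have $y\leq\norm{H_{SB}}$ and $y'=0$, so the bound vanishes with the noise.

\textit{Discussions.}--
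We have shown that local two-body interactions can give a constant gap against one-local errors while encoding a universal adiabatic computation exactly. Distance two is optimal here, since the logical operators are sums of two-body terms. For the same reason, errors in the two-body couplings are not covered. Equation~\eqref{rate} bounds an excitation rate and is not a fault-tolerance threshold.

Theorem~\ref{main} is an existence result. A honeycomb cell takes $40^6$ physical qubits, and the interactions have bounded range but very large degree. Reducing this overhead is the main practical question. The exact construction also needs the interactions between cells to commute, so it does not directly encode Eq.~\eqref{XZ} on the square lattice. Theorem~\ref{small} covers that case with three qubits per logical qubit, but it does not reach the rate $1/2$ of Ref.~\cite{Trapezoid}, and its constants are not optimized.

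\begin{thebibliography}{99}
\bibitem{JFS} S. P. Jordan, E. Farhi, and P. W. Shor, Phys. Rev. A \textbf{74}, 052322 (2006).
\bibitem{Markov} M. Marvian and D. A. Lidar, Phys. Rev. A \textbf{95}, 032302 (2017).
\bibitem{TooLocal} I. Marvian and D. A. Lidar, Phys. Rev. Lett. \textbf{113}, 260504 (2014).
\bibitem{JR} Z. Jiang and E. G. Rieffel, Quantum Inf. Process. \textbf{16}, 89 (2017).
\bibitem{Subsystem} M. Marvian and D. A. Lidar, Phys. Rev. Lett. \textbf{118}, 030504 (2017).
\bibitem{ML} M. Marvian and S. Lloyd, arXiv:1911.01354.
\bibitem{Trapezoid} P. Singkanipa, Z. Xia, and D. A. Lidar, Quantum \textbf{9}, 1821 (2025).
\bibitem{Cao} Y. Cao, S. Liu, H. Deng, Z. Xia, X. Wu, and Y.-X. Wang, arXiv:2412.07764.
\bibitem{GuoZhao} K. Guo and Q. Zhao, arXiv:2612.44907.
\bibitem{BBW} D. Bacon, K. R. Brown, and K. B. Whaley, Phys. Rev. Lett. \textbf{87}, 247902 (2001).
\bibitem{WH} Y. S. Weinstein and C. S. Hellberg, Phys. Rev. Lett. \textbf{98}, 110501 (2007).
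\bibitem{CF} A. Chapman and S. T. Flammia, Quantum \textbf{4}, 278 (2020).
\bibitem{ZLC} X. Zhou, D. W. Leung, and I. L. Chuang, Phys. Rev. A \textbf{62}, 052316 (2000).
\bibitem{HH} M. B. Hastings and J. Haah, Quantum \textbf{5}, 564 (2021).
\bibitem{Leng} J. Leng, J. Li, Y. Peng, and X. Wu, arXiv:2401.08550.
\bibitem{LT} S. Lloyd and B. M. Terhal, New J. Phys. \textbf{18}, 023042 (2016).
\bibitem{BL} J. D. Biamonte and P. J. Love, Phys. Rev. A \textbf{78}, 012352 (2008).
\bibitem{Ganti} A. Ganti, U. Onunkwo, and K. Young, Phys. Rev. A \textbf{89}, 042313 (2014).
\bibitem{KT} J. R. Kirkwood and L. E. Thomas, Commun. Math. Phys. \textbf{88}, 569 (1983).
\bibitem{Yarotsky} D. A. Yarotsky, J. Math. Phys. \textbf{45}, 2134 (2004).
\bibitem{BDL} S. Bravyi, D. P. DiVincenzo, and D. Loss, Commun. Math. Phys. \textbf{284}, 481 (2008).
\bibitem{OY} S. A. Ocko and B. Yoshida, Phys. Rev. Lett. \textbf{107}, 250502 (2011).
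\bibitem{OT} R. Oliveira and B. M. Terhal, Quantum Inf. Comput. \textbf{8}, 900 (2008).
\end{thebibliography}

\onecolumngrid
\appendix

\section{Error bound}
We derive Eq.~\eqref{bound}, a variant of the bound of Ref.~\cite{Subsystem}. Write $K=\hat H_s+H_B+H_{SB}$ and $K_0=H_s+H_B+B_0$, so that $KV=VK_0+Y$. Set $S=-(E_pH_p)^{-1}Y$, where the inverse is taken on the excited subspace. Then
\[
(E_pH_p+K)(V+S)-(V+S)K_0=KS-SK_0 .
\]
Differentiating $U^\dagger(V+S)U_0$ and integrating gives
\[
\norm{U(T)V-VU_0(T)}\leq\norm{S(0)}+\norm{S(T)}+\int_0^T\big(\norm{KS-SK_0}+\lVert\dot S\rVert\big)\,dt .
\]
We have $\norm S\leq y/(E_p\Delta)$ and $\lVert\dot S\rVert\leq y'/(E_p\Delta)$. The operator $H_s+B_0$ is a compression of $\hat H_s+H_{SB}$, so
\[
\norm{KS-SK_0}\leq2\kappa\norm S+\norm{[H_B,S]}\leq\frac{2\kappa y+\norm{[H_B,H_{SB}]}}{E_p\Delta}.
\]
This proves the bound.

\section{Spectral properties of the exact code}

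\subsection{Gap of a link}
Let $h_0=P_i+P_j+\sum_{\text{forbidden}}\proj{r,s}$, acting on the two flags. Split a flag state as $\phi=\phi_a+\phi_f$ into its allowed and forbidden parts. Call the rows and columns of the $5\times5$ array \emph{lines}. For a line $k$, let $\tau_k$ be the sum of its entries and $\nu_k$ the norm of its three forbidden entries. Each entry lies on two lines, so
\[
\bra\phi h_0\ket\phi=\sum_k\big(|\tau_k|^2/5+\nu_k^2/2\big).
\]
By the Cauchy--Schwarz inequality, the sum of the two allowed entries of line $k$ has squared modulus at most
\[
(|\tau_k|+\sqrt3\,\nu_k)^2\leq11\big(|\tau_k|^2/5+\nu_k^2/2\big).
\]
Summed over $k$, these squared moduli give the signless Laplacian form of the ten-cycle. Its kernel is spanned by $\Omega$, and its gap is $2-2\cos(\pi/5)>0.38$. Hence $\norm{\phi_a}^2-|\braket{\Omega|\phi}|^2\leq29\bra\phi h_0\ket\phi$. Adding $\norm{\phi_f}^2\leq\bra\phi h_0\ket\phi$ gives
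\[
h_0\geq(1-\proj\Omega)/30 .
\]
The checks $K_r\otimes K_r$ commute with each other and with $h_{ij}$. If all equal $+1$, then $h_{ij}=h_0$. If the $r$th equals $-1$, then
\[
h_{ij}\geq\frac{1-\proj\Omega+\proj{r,r}}{30}\geq\frac{1-\sqrt{9/10}}{30}>\frac1{600},
\]
because $|\braket{r,r|\Omega}|^2=1/10$. Thus $h_{ij}\geq\delta(1-\proj\Lambda)$, which completes Lemma~\ref{link}.

\subsection{Energy outside the code}
We prove statement 4 of Theorem~\ref{main}. Fix the conserved numbers $N_u$. Call a cell \emph{bad} if $N_u\neq1$, and \emph{good} otherwise. The number of bad cells is at most $W=\sum_u(N_u-1)^2$.

A bad cell satisfies $N_u\leq2(N_u-1)^2$ and $N_u^2\leq4(N_u-1)^2$. Therefore, for a link with at least one bad end, $N_uN_v$ is at most twice the sum of $(N-1)^2$ over its bad ends. Each cell has at most $m$ links. By Eq.~\eqref{sharp}, deleting from $\hat H_s$ all terms that touch a bad cell changes it by at most $2(m+1)JW$ in norm. Deleting the links that touch a bad cell from $H_p$ can only lower it.

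The remaining terms commute with $\proj\Lambda$ on every link between good cells. For $F^\mu_{ij}$ this holds because $F^\mu_{ij}\proj\Lambda=\sigma_i^\mu\sigma_j^\mu\otimes\proj\Lambda$ is Hermitian. We can thus fix the values of these projectors. Let $W'$ of them be zero. The penalty is then at least $W+\delta W'$, and deleting the couplings on these $W'$ links changes the encoded Hamiltonian by at most $JW'$.

What is left of $\hat H_s$ acts on the data as $H_s$ with some terms omitted. Their total norm is at most $(m+1)JW+JW'$. The total energy in this sector is consequently at least
\[
\epsilon_0+\big[E_p-3(m+1)J\big]W+\big[\delta E_p-2J\big]W'\geq\epsilon_0+\Gamma(W+W').
\]
The code is the sector $W=W'=0$, and every other sector has $W+W'\geq1$. \qed

\subsection{Remarks}
Ocko and Yoshida~\cite{OY} used auxiliary particles to obtain non-perturbative two-body Hamiltonians for topological codes on high-dimensional particles. Here the particles are qubits, and the logical interactions must be two-body as well. Lemma~\ref{link} meets this requirement by making the same basis serve for the penalty, the logical couplings, and the detection of errors.

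\section{Spectral properties of the reweighted penalty}

We need two lemmas. The first is a quantitative form of the known stability of product ground states. Its proof follows the Kirkwood--Thomas method~\cite{KT,Yarotsky,BDL}, and we include it to fix the constants.

\begin{lemma}\label{stable}
Let $H=H_0+\sum_eV_e$ on finitely many finite-dimensional sites. Suppose that $H_0=\sum_uh_u$, where $h_u$ acts on site $u$, annihilates a state $\ket0$, and satisfies $h_u\geq1-\proj0$. Suppose that each $V_e$ is Hermitian, acts on two sites, and has norm at most $v$. If each site meets at most $q$ terms and $qv\leq1/40$, then $H$ has a unique ground state and gap at least $5/6$.
\end{lemma}
\begin{proof}
Let $\mathcal H_M$ be the subspace in which the sites of $M$ are orthogonal to $\ket0$ and all others are in $\ket0$. It is invariant under $H_0$, and $H_0\geq|M|$ on it. Let $\ket{\mathbf0}$ span $\mathcal H_\emptyset$, and put $|\phi|_1=\sum_M\norm{\phi_M}$. A term $V_e$ maps each sector into at most four sectors, so its operator norm for $|\cdot|_1$ is at most $2v$.

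For $c\in\mathcal H_M$ with $M\neq\emptyset$, let $\hat c$ act as $\ket c\bra{0\cdots0}$ on $M$ and as the identity elsewhere. These operators commute, since their product vanishes when their supports overlap. They satisfy $|\hat c\phi|_1\leq\norm c|\phi|_1$ and $[H_0,\hat c]=\widehat{H_0c}$.

Let $\rho=1/8$, and consider the compact convex set of families $(c_M)$ with $\sum_{M\ni u}\norm{H_0c_M}\leq\rho$ for every $u$. Put $C=\sum_M\hat c_M$ and $\tilde V_e=e^{-C}V_ee^C$. Only sets meeting $e$ contribute to $\tilde V_e$, and their total weight $a_e=\sum_{M\cap e\neq\emptyset}\norm{c_M}$ is at most $2\rho$. Hence $\tilde V_e$ has norm at most $2v\exp(4\rho)$ for $|\cdot|_1$. The vector $e^C\ket{\mathbf0}$ is an eigenvector of $H$ if
\begin{equation}\label{fixed}
H_0c_M=-\Big(\sum_e\tilde V_e\ket{\mathbf0}\Big)_M\quad\text{for all }M\neq\emptyset .
\end{equation}

Fix $u$ and sum the norms of the right-hand side over $M\ni u$. Terms with $u\in e$ contribute at most $2qv\exp(4\rho)$. If $u\notin e$, a contributing term in the power series of $\tilde V_e$ must contain some $\hat c_M$ with $u\in M$ and $M\cap e\neq\emptyset$. Let $b_e$ be the total weight of these sets. The contribution is at most
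\[
2v\big[\exp(2a_e)-\exp(2a_e-2b_e)\big]\leq4vb_e\exp(4\rho),
\]
and $\sum_eb_e\leq q\sum_{M\ni u}|M|\norm{c_M}\leq q\rho$. The total is at most $2qv(1+2\rho)\exp(4\rho)<\rho$. Brouwer's theorem therefore gives a solution of Eq.~\eqref{fixed}. Let $\lambda$ be its eigenvalue, and put $\tilde H=e^{-C}He^C$.

For $c\in\mathcal H_M$ with $M\neq\emptyset$,
\[
(\tilde H-\lambda)c=[\tilde H,\hat c]\ket{\mathbf0}=H_0c+\sum_{e\cap M\neq\emptyset}[\tilde V_e,\hat c]\ket{\mathbf0}.
\]
The last sum has $|\cdot|_1$ norm at most $4qv\exp(4\rho)|M|\norm c\leq|M|\norm c/6$. For real $z<5/6$ and nonzero $\phi\perp\ket{\mathbf0}$, on the other hand, $|(H_0-z)\phi|_1>\sum_M|M|\norm{\phi_M}/6$. Thus $\tilde H-\lambda-z$ is injective on the quotient by $\ket{\mathbf0}$. Since $\tilde H$ is similar to the Hermitian operator $H$, the eigenvalue $\lambda$ is simple and all others are at least $\lambda+5/6$.
\end{proof}

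The second lemma bounds the rescaling ratio of any term of a CSS gauge Hamiltonian.

\begin{lemma}\label{ratio}
Let $H=-\sum_gw_gg$, where $w_g>0$ and each $g$ is a product of $X$ operators or a product of $Z$ operators. Fix a term $g$ of weight $w$, and let $w'$ be the total weight of the terms that anticommute with it. Every normalized ground state satisfies $\bra\psi g\ket\psi\geq w/(w+2w')$.
\end{lemma}
\begin{proof}
By symmetry, assume that $g$ is of $X$ type. Let $\lambda$ be the ground energy, and set $B=H+wg-\lambda$. In the computational basis, $H+wg$ has nonpositive off-diagonal entries and $g$ has nonnegative entries. Replacing the amplitudes of any $\phi$ by their absolute values gives a vector $\phi_+$ with
\[
\bra\phi B\ket\phi\geq\bra{\phi_+}B\ket{\phi_+}\geq\bra{\phi_+}(H-\lambda)\ket{\phi_+}\geq0 .
\]
Hence $B\geq0$. Let $\alpha=\bra\psi g\ket\psi$. Since $B\ket\psi=wg\ket\psi$, we have $\bra\psi B\ket\psi=w\alpha$ and $\bra\psi gB\ket\psi=w$. Also $\norm{gBg-B}\leq2w'$, so $\bra\psi gBg\ket\psi\leq w+2w'$. The Cauchy--Schwarz inequality for $B$ gives $w^2\leq w\alpha(w+2w')$.
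\end{proof}

\begin{proof}[Proof of Theorem~\ref{small}]
The bare logical operators of a pair $(i,j)$ split its six qubits into two logical qubits and a $16$-dimensional auxiliary system. The operators $X_{L_i}$, $Z_{R_i}$, $X_{B_i}X_{R_i}$, and $Z_{B_i}Z_{L_i}$ commute with all bare logical operators. They therefore act on the auxiliary system of their own pair, and $H_p$ acts only on auxiliary systems.

Following Ref.~\cite{ML}, describe one auxiliary system by the values $s_x,s_z$ of $X^{\otimes6},Z^{\otimes6}$ and by two gauge qubits,
\[
x_1=X_{L_i}X_{L_j},\quad z_1=Z_{B_i}Z_{L_i},\quad x_2=X_{B_j}X_{R_j},\quad z_2=Z_{R_i}Z_{R_j}.
\]
The six terms of weight one sum to $-(x_1+x_2+z_1+z_2+s_xx_1x_2+s_zz_1z_2)$. The singlet has energy $s_x+s_z$. In the Cartesian basis of the triplet, the matrix is tridiagonal, with diagonal $(s_x-s_z,\,-s_x-s_z,\,s_z-s_x)$ and off-diagonal entries of modulus $2$. The spectra are
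\[
\{-4,0,2,2\}\ \ (s_x=s_z=1),\qquad\{0,0,\pm2\sqrt3\}\ \ (s_x=-s_z),\qquad\{-2,-2,0,4\}\ \ (s_x=s_z=-1).
\]
Each auxiliary system thus has a unique ground state and gap $\Delta_0=4-2\sqrt3$.

Shift the ground energies to zero, divide by $\Delta_0$, and apply Lemma~\ref{stable} with $v=2\eta/\Delta_0$ and $q=2D$. Since $qv=1/(75\Delta_0)<1/40$, the auxiliary systems have a unique joint ground state $\ket\chi$, and $\Delta\geq5\Delta_0/6>0.44$. Hence $\Pi=I\otimes\proj\chi$, and $\Pi g^\mu_{ij}\Pi$ is proportional to $\Pi$.

The operators $X^{\otimes3n}$ and $Z^{\otimes3n}$ commute with $H_p$ and with the bare logical operators, so they are scalar on the code. Every single-qubit Pauli operator $\sigma$ anticommutes with one of them, which gives $\Pi\sigma\Pi=0$. Finally, exactly two terms of Eq.~\eqref{dimer} anticommute with $g^\mu_{ij}$, and each has weight one. Lemma~\ref{ratio} gives $\alpha^\mu_{ij}\geq\eta/(\eta+4)=1/(1200D+1)$.
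\end{proof}

\section{2D layout and universality}
A logical qubit without a partner can always be linked, with zero coupling, to an extra one-qubit cell whose state is fixed by a field.

\emph{Honeycomb lattice.} Color the hexagons with three colors so that adjacent hexagons differ. Those of one color cover every vertex once, and the remaining edges form a perfect matching. Taking these hexagons as cells puts any nearest-neighbor XYZ model with fields in the form of Eq.~\eqref{target}, with $m=6$.

\emph{Ising models.} On a graph of degree at most $m$, replace each spin by a cell holding a repetition code, with one qubit per incident edge. Arbitrary fields become cell terms, and $ZZ$ couplings become link terms. The original model is an exactly invariant sector. Adding the repetition checks to $H_u$, with a sufficiently large constant weight, places the ground states in this sector.

\emph{Universal adiabatic computation.} Oliveira and Terhal~\cite{OT} proved that every quantum circuit can be efficiently simulated by an adiabatic evolution of qubits with two-body interactions on the square lattice. Their proof iterates a subdivision gadget, which preserves the low-energy spectrum and ground state to inverse-polynomial accuracy with polynomial coupling strengths. Apply this gadget once more to every two-qubit Pauli term. Apart from one-qubit fields, a term on qubits $i,j$ becomes
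\[
\tfrac\theta2(1-Z_k)+(A_i+B_j)X_k ,
\]
where $k$ is a mediator qubit and $A_i,B_j$ are one-qubit operators. Replace $k$ by two qubits $k',k''$, and this expression by
\[
\tfrac\theta2(1-Z_{k'}Z_{k''})+A_iX_{k'}+B_jX_{k''}+\theta'(1-X_{k'}X_{k''}).
\]
The operator $X_{k'}X_{k''}$ is conserved. Its $+1$ sector reproduces the gadget exactly, with $X_k=X_{k'}$ and $Z_k=Z_{k'}Z_{k''}$. In its $-1$ sector the Hamiltonian changes by $2\theta'-2B_jX_k$, which is at least $2$ if $\theta'\geq\norm{B_j}+1$.

Put $k'$ in the cell of $i$ and $k''$ in the cell of $j$. The cells have bounded size, and the pairs $(k',k'')$ are disjoint links carrying only $XX$ and $ZZ$ couplings. After an overall rescaling, the result has the form of Eq.~\eqref{target}, with $J=1$ and an inverse-polynomial gap. Gadgets are used here only to show that the unencoded model is universal, as they are for Eq.~\eqref{XZ} in Ref.~\cite{BL}. The encoding of Theorem~\ref{main} adds no approximation.

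\section{No-go theorem: general two-body penalties}

\begin{proof}[Proof of Theorem~\ref{nogo}]
Average $H_p$ under conjugation by the group of all Pauli operators that commute with $\Pi$. Each conjugate has the same ground subspace and ground energy, so the average $H'$ does too. It is two-body, and each of its Pauli terms commutes with the whole group. A single-qubit Pauli operator that commutes with $H'$ commutes with $\Pi$, and so is scalar on the code by Eq.~\eqref{detect}.

Call the weight-two operators in the theorem \emph{active}. We exclude three ways in which they could overlap, relabeling the Pauli axes on each qubit as needed.

First, suppose that $Z_aZ_b$ and $Z_aZ_c$ are active, with $b\neq c$. A term of $H'$ that anticommutes with $Z_a$ must act on both $b$ and $c$ in order to commute with them. It would have weight three. Hence $Z_a$ commutes with $H'$, and so does $Z_b=Z_a(Z_aZ_b)$. Both are scalar on the code, contradicting the activity of $Z_aZ_b$.

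Second, suppose that two distinct active operators have the same support $\{a,b\}$. If they agree on one qubit, their product is a single-qubit Pauli operator up to phase. It is scalar on the code but anticommutes with both of them, which is impossible. Otherwise we can take them to be $X_aX_b$ and $Z_aZ_b$. Then $H'$ does not couple $\{a,b\}$ to the other qubits, and it is diagonal in the Bell basis of $\{a,b\}$. Activity requires at least two ground Bell states. A single-qubit Pauli operator maps one to another, contradicting Eq.~\eqref{detect}.

Third, suppose that three active operators contain qubit $a$. By the first two cases they act there as $X_a$, $Y_a$, and $Z_a$, and their other qubits are distinct. A term of $H'$ acting nontrivially on $a$ anticommutes there with two of them, so it must also act on two further qubits. Thus $H'$ acts trivially on $a$. Both $X_a$ and $Z_a$ are then scalar on the code, which is impossible.

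Each qubit therefore lies in the support of at most two active operators. An active operator has two qubits, so it overlaps, and anticommutes with, at most two others.
\end{proof}

\end{document}
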